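\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtA}{Theorem \ref{Hodge}}
\newtheorem*{mtB}{Theorem \ref{GW}}
\newtheorem*{mtC}{Corollary \ref{threefold}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bE}{\mathbb E}
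\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\hC}{\widehat C}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Seg}{Seg}

\title[Pseudostable Hodge integrals and Gromov--Witten theory]{Pseudostable Hodge Integrals of All Degrees and Pseudostable Gromov--Witten Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the pullback of any product of pseudostable $\lambda$ classes to the moduli space of stable curves. It shows that the generating functions of pseudostable and stable Hodge integrals, of any degree, differ by a translation. This is the zero-dimensional case of a theorem about an arbitrary smooth projective target: pseudostable maps form a proper Deligne--Mumford stack in every genus, and their virtual class is an explicit sum of virtual classes of stable maps. As consequences, the two Gromov--Witten theories coincide exactly for targets of dimension at most one, and we obtain all-genus formulas for threefolds and for the resolved conifold.
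\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

A pseudostable curve may have cusps, but may not have elliptic tails. We determine the effect of this exchange on all Hodge integrals, and on the Gromov--Witten invariants of all smooth projective varieties.

Let $\cT:\Mb_{g,n}\to\Mb^{\ps}_{g,n}$ be the morphism that replaces elliptic tails by cusps, and let
\[
\cG^k:\Mb_{g-k,n+k}\times\Mb_{1,1}^{\times k}\longrightarrow\Mb_{g,n}
\]
attach $k$ tails. The cotangent classes at the $j$-th node are $\psi_{\bullet_j}$ on the tail and $\psi_{\star_j}$ on the other branch. Put $\Lambda_g(u)=\sum_iu^i\lambda_i$. To a power series $P(z)=\sum_iP_iz^i$ we associate two others:
\begin{equation}\label{GammaTheta}
\Gamma_P(z,y)=\frac{P(-y)-P(z)}{z+y},\qquad
\Theta_P(z)=\frac1{24}\sum_{i\ge2}P_iz^{i-2}.
\end{equation}

\begin{mtA}
Let $g+n\ge3$, let $m\ge0$, and put $P(z)=\prod_{a=1}^m(1-u_az)$. Then
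\[
\cT^*\prod_{a=1}^m\Lambda_g(u_a)=\sum_{k=0}^g\frac1{k!}\,\cG^k_*\Big(\prod_{a=1}^m\Lambda_{g-k}(u_a)\prod_{j=1}^k\Gamma_P(\psi_{\star_j},\psi_{\bullet_j})\Big),
\]
and for every polynomial $F$ in $\psi_1,\dots,\psi_n$,
\[
\int_{\Mb^{\ps}_{g,n}}F\prod_{a=1}^m\Lambda_g(u_a)=\sum_{k=0}^g\frac1{k!}\int_{\Mb_{g-k,n+k}}F\prod_{a=1}^m\Lambda_{g-k}(u_a)\prod_{j=1}^k\Theta_P(\psi_{n+j}).
\]
\end{mtA}

The case $m=2$ contains the main results of Cavalieri and Williams \cite[Theorems 3.1 and 4.2]{CW}. Indeed, $P=1-z^2$ gives $\Gamma_P=z-y$, which is their pseudostable Mumford relation, and $\Theta_P=u_1u_2/24$ gives their formula for quadratic integrals. For $m=3$ the sum over $k$ can be carried out in closed form (Corollary \ref{cubic}).

Now let $X$ be a smooth projective variety of dimension $d$. We prove that pseudostable maps to $X$ form a proper Deligne--Mumford stack $\Mb^{\ps}_{g,n}(X,\beta)$ with a virtual class (Theorem \ref{proper}). Our main result, Theorem \ref{main}, compares this class with the usual one at the level of cycles. In its simplest form it is the first formula above, with virtual classes in place of the products of $\Lambda$'s and with $P(z)=\sum_ic_{d-i}(X)z^i$. After integration it reads as follows.

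\begin{mtB}[untwisted case]
Let $\mathcal F^{\ps}$ and $\mathcal F$ be the pseudostable and stable descendant potentials of $X$, with genus parameter $\hbar$, and with the terms of degree zero and $g+n\le2$ omitted. Then
\[
\mathcal F^{\ps}\big(\mathbf t(z)\big)=\mathcal F\Big(\mathbf t(z)+\frac{\hbar}{24}\sum_{i=0}^{d-2}c_{d-2-i}(X)\,z^i\Big).
\]
\end{mtB}

In particular, the two theories agree if and only if $d\le1$ (Corollary \ref{lowdim}). For threefolds the translation amounts to a change of the genus parameter.

\begin{mtC}
Let $d=3$, $\beta\ne0$ and $\gamma_1,\dots,\gamma_n\in H^*(X)$. Put $F(\hbar)=\sum_g\hbar^g\langle\gamma_1,\dots,\gamma_n\rangle_{g,\beta}$, and let $F^{\ps}$ be its pseudostable analogue. With $\Delta=1-\hbar/24$,
\[
F^{\ps}(\hbar)=\Delta^{2-n}\exp\Big(\frac{\hbar\,c_1(X)\cdot\beta}{24\Delta}\Big)\,F\big(\hbar/\Delta^2\big).
\]
\end{mtC}

\subsection{Context and motivation}

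Pseudostable curves are due to Schubert \cite{Sch}, and Hassett and Hyeon \cite{HH} identified $\cT$ with the first contraction in the log minimal model program for $\Mb_g$. Cavalieri, Gallegos, Ross, Van Over and Wise \cite{PSHI} computed the Chern character and the Chern classes of $\cT^*\bE$, and deduced that linear Hodge integrals do not change. This is the case $m=1$ of Theorem \ref{Hodge}. The quadratic case was settled in \cite{CW} by multiplying out these formulas in the strata algebra. The thesis \cite{Wil} also treats certain families of cubic and higher integrals. It is noted in \cite{CW} that the quadratic pattern stops at cubic integrals. Theorem \ref{Hodge} explains why: $\Theta_P$ has degree $m-2$, so for $m\ge3$ the new markings carry descendants.

Both \cite{PSHI} and \cite{CW} are motivated by a pseudostable Gromov--Witten theory whose foundations they leave open. The first paper predicts that this theory agrees with the usual one for target curves, and asks for the relation in higher dimension. The second proposes the resolved conifold as a test case. We answer these questions in Section \ref{sec:integrals}.

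In genus one the moduli space was constructed by Viscardi \cite{Vis}. Battistella, Carocci and Manolache \cite[Conjecture 1]{BCM} conjectured that its invariants for a threefold are Zinger's reduced invariants, and proved this for the quintic. Corollary \ref{BCMcor} decides the conjecture for every threefold. It is true if the insertions are imposed through the universal curve. If they are imposed at $n$ marked points, a correction of $n/24$ times the genus zero invariant is needed.

We use neither the strata algebra nor torus localization. We compare the two spaces of maps through a fiber product over stacks of weighted curves, as \cite{BCM} does in genus one. We then show that both spaces are cut out by one section, viewed in two vector bundles that differ by an elementary modification. The local shape $tw=0$ of the resulting equations is familiar in genus one from Hu and Li \cite{HL}, and decompositions of the genus one normal cone are studied in \cite{CM}. We identify virtual classes by an argument of Siebert \cite{Sie}. The final formula has the same form as the quasimap wall-crossing formula conjectured by Ciocan-Fontanine and Kim and proved in general by Zhou \cite{Zhou}.

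\subsection{Structure of the paper}

Section \ref{sec:background} collects what we need about curves and virtual classes. Section \ref{sec:maps} constructs the moduli space of pseudostable maps. Section \ref{sec:cycles} proves the comparison of cycles. Section \ref{sec:integrals} deduces the comparison of integrals and works out the applications.

\section{Background}\label{sec:background}

We work over $\mathbb C$. Chow groups and cohomology have rational coefficients.

\subsection{Stable and pseudostable curves}

A \emph{curve} is connected, reduced and projective, has only nodes and cusps as singularities, and carries distinct smooth marked points. We write $\omega^{\log}$ for its dualizing sheaf twisted by the marked points. An \emph{elliptic tail} is a connected unmarked subcurve of arithmetic genus one that meets the rest of the curve in exactly one point. A curve with ample $\omega^{\log}$ is \emph{stable} if it has no cusps, and \emph{pseudostable} if it has no elliptic tails.

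We use the following facts from \cite{Sch,HH,FS}, in the form given in \cite[Section 2]{PSHI}. For $g+n\ge3$, the stack $\Mb^{\ps}_{g,n}$ is smooth, proper and Deligne--Mumford. Let $\pi:C\to\Mb_{g,n}$ be the universal curve, and let $\hat\pi:\hC\to\Mb_{g,n}$ be the pullback under $\cT$ of the universal pseudostable curve. There is a morphism $T:C\to\hC$ that contracts each elliptic tail to a cusp and is an isomorphism elsewhere. If $\cE\subset C$ is the divisor swept out by the tails, then \cite[proof of Theorem 2.1]{PSHI}
\begin{equation}\label{RT}
T_*\cO_C=\cO_{\hC},\qquad R^1T_*\cO_C\xrightarrow{\ \sim\ }R^1T_*\cO_{\cE}.
\end{equation}

\subsection{Weighted curves}

Fix a smooth projective variety $X$ of dimension $d$, and a very ample line bundle $A$ of degree at least $3$ on every curve in $X$. Let $\beta$ be an effective curve class or zero, and put $r=A\cdot\beta$. We call $(g,n,\beta)$ a \emph{pseudostable index} if $\beta\ne0$ or $g+n\ge3$. We assume this from now on, so that $g+n+r\ge3$.

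A \emph{weighting} of a curve assigns to each irreducible component a number in $\{0,3,4,5,\dots\}$, with total $r$. In a family we require the weightings of the geometric fibers to be, \'etale locally on the base, the multidegrees of a line bundle. A weighting of one fiber extends to an \'etale neighborhood, by choosing sections through the smooth locus. Two extensions agree near that fiber, because weights add under generization. Hence the stack of weighted curves is \'etale over the stack of curves, as in \cite{Cos}.

Consider weighted curves of genus $g$ with $n$ markings on which $\omega^{\log}$ has positive degree on every component of weight zero. Let $\fM=\fM_{g,n}$ be the stack of those without cusps, and $\fM^{\ps}$ the stack of those without elliptic tails of weight zero. From now on a \emph{tail} is an elliptic tail of weight zero.

\begin{lemma}\label{weighted}
The stacks $\fM$ and $\fM^{\ps}$ are algebraic, smooth, of finite type, and of pure dimension $3g-3+n$. Contracting the tails defines a proper birational morphism $\cT:\fM\to\fM^{\ps}$ of Deligne--Mumford type, and a morphism $T:C\to\hC$ of curves over $\fM$ that satisfies \eqref{RT}.
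\end{lemma}

\begin{proof}
Add $r$ ordered marked points, distributed among the components according to the weights. The choice of these points defines a smooth cover of the stack of weighted curves. A weighted curve lies in $\fM$, respectively $\fM^{\ps}$, exactly when the new pointed curve is stable, respectively pseudostable. So $\fM$ and $\fM^{\ps}$ are open substacks, with smooth covers by open substacks $U\subset\Mb_{g,n+r}$ and $U^{\ps}\subset\Mb^{\ps}_{g,n+r}$. This proves the first assertion. Note that $U=\cT^{-1}(U^{\ps})$.

The two pullbacks of $T$ to $U\times_{\fM}U$ are proper surjections with the same fibers. Both satisfy $T_*\cO=\cO$, by flat base change. They are therefore uniquely isomorphic, and $T$ descends to $\fM$. This defines $\cT:\fM\to\fM^{\ps}$. Choosing the $r$ points on $C$ is the same as choosing them on $\hC$, so the base change of $\cT$ to $U^{\ps}$ is $U\to U^{\ps}$. The remaining assertions follow.
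\end{proof}

Distinct tails are disjoint. The stack $\fD^k=\fM_{g-k,n+k}\times\Mb_{1,1}^{\times k}$ parametrizes curves in $\fM$ with $k$ ordered distinct tails. The gluing map $\nu:\fD^1\to\fM$ is the normalization of a normal crossing divisor, and $\cE$ is the universal tail over $\fD^1$. Let $N$ be the normal bundle of $\nu$, and let $\bH$ be the line bundle on $\fD^1$ whose fiber is $H^1(\cO)$ of the tail. Since $\lambda_1=\psi_1$ on $\Mb_{1,1}$,
\begin{equation}\label{c1}
c_1(N)=-\psi_\star-\psi_\bullet,\qquad c_1(\bH)=-\psi_\bullet,\qquad c_1(\bH\otimes N^\vee)=\psi_\star.
\end{equation}
If $\sigma:\fD^1\to\hC$ picks out the cusp, then \eqref{RT} says that $R^1T_*\cO_C=\sigma_*\bH$.

\subsection{Localized Euler classes and virtual classes}

Let $s$ be a section of a vector bundle $E$ on a scheme $Y$ of pure dimension, with zero scheme $S$. Its localized Euler class is
\begin{equation}\label{loc}
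e(E,s)=0_E^![C_{S/Y}]=\big\{c(E)\cap\Seg(S,Y)\big\}_{\dim Y-\rk E}\in A_*(S),
\end{equation}
where $C_{S/Y}$ is the normal cone and $\Seg$ is the Segre class. It commutes with refined Gysin maps \cite[Sections 6.1 and 14.1]{Ful}. The next lemma is an affine version of Siebert's formula \cite{Sie}.

\begin{lemma}\label{siebert}
Let $\mathcal N\to\fB$ be a representable morphism from a Deligne--Mumford stack to a smooth algebraic stack of pure dimension, with a relative perfect obstruction theory $\bF$. Let $Y=\Spec B$ be smooth over $\fB$ and of pure dimension, let $S=\Spec B/I$, and let $\rho:S\to\mathcal N$ be a smooth morphism over $\fB$.
\begin{enumerate}
\item There is a vector bundle $O$ on $S$ of class $T_{Y/\fB}-T_\rho-\rho^*\bF^\vee$, with surjections $\bar s:O^\vee\to I/I^2$ and $O\to h^1(\rho^*\bF^\vee)$. The image of $\bar s\in O\otimes I/I^2$ in $h^1(\rho^*\bF^\vee)\otimes I/I^2$ is the obstruction to extending $\rho$ to $\Spec B/I^2$ over $\fB$.
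\item Suppose that $S$ is the zero scheme of a section $s$ of a vector bundle $E$ on $Y$. If $E|_S$ and $O$ have the same rank, and their Chern classes agree as operators on $A_*(S)$, then $\rho^*[\mathcal N]^{\vir}=e(E,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S$ is affine, $L_{S/\fB}\cong\rho^*L_{\mathcal N/\fB}\oplus\Omega_\rho$. So $\bF_S=\rho^*\bF\oplus\Omega_\rho$ is a perfect obstruction theory for $S\to\fB$. The intrinsic normal cone of $S/\fB$ is the product of $BT_\rho$ with the pullback of that of $\mathcal N/\fB$. Hence the virtual class of $\bF_S$ is $\rho^*[\mathcal N]^{\vir}$.

Again because $S$ is affine, the map $\Omega_{Y/\fB}|_S\to L_{S/\fB}$ lifts to $\bF_S$. The cone of the lift is a perfect obstruction theory for $S\to Y$. Its $h^0$ vanishes, so it has the form $O^\vee[1]$ for a vector bundle $O$, and it comes with a surjection $\bar s:O^\vee\to I/I^2$. Dualizing $\bF_S\to O^\vee[1]$ gives the second surjection. The composite $\rho^*\bF\to O^\vee[1]\to I/I^2[1]$ equals $\rho^*\bF\to L_{S/\fB}\to I/I^2[1]$, which is the obstruction class \cite[Section 4]{BF}. This proves (1).

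Computed in the resolution $[O^\vee\to\Omega_{Y/\fB}|_S]$ of $\bF_S$, the virtual class is $0_O^![C_{S/Y}]=\{c(O)\cap\Seg(S,Y)\}_{\dim Y-\rk O}$. Now (2) follows from \eqref{loc}.
\end{proof}

\section{The moduli space of pseudostable maps}\label{sec:maps}

\begin{definition}
A morphism from a curve to $X$ is \emph{pseudostable} if $\omega^{\log}$ has positive degree on every contracted component and no elliptic tail is contracted. We denote by $M^{\ps}=\Mb^{\ps}_{g,n}(X,\beta)$ the stack of such maps of genus $g$ and class $\beta$ with $n$ markings.
\end{definition}

Write $M=\Mb_{g,n}(X,\beta)$. Weighting the source of a map by the degrees of $A$ defines morphisms $M\to\fM$ and $M^{\ps}\to\fM^{\ps}$. The stack $M^{\ps}$ is open in the space of morphisms from the universal curve over $\fM^{\ps}$ to $X$, so it is algebraic and locally of finite type. The curves are Gorenstein, so $(R\pi_*f^*T_X)^\vee$ is a perfect obstruction theory relative to $\fM^{\ps}$ \cite[Section 6]{BF}. Put
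\[
Z=\fM\times_{\fM^{\ps}}M^{\ps},\qquad \tau:Z\to M^{\ps},\qquad\iota:Z\to M.
\]
Here $Z$ parametrizes a curve $C$ in $\fM$ with a map $\hat f:\hC\to X$, and $\iota$ sends it to $f=\hat f\circ T$. We give $Z\to\fM$ the pulled back obstruction theory $(R\hat\pi_*\hat f^*T_X)^\vee$.

\begin{theorem}\label{proper}
For every pseudostable index, $M^{\ps}$ is a proper Deligne--Mumford stack. The morphism $\iota$ is a closed immersion, and $\tau_*[Z]^{\vir}=[M^{\ps}]^{\vir}$.
\end{theorem}

Over a field, a stable map factors through $\hC$ exactly when, at the node of each tail, its derivative along the other branch vanishes. We first make sense of this derivative over an arbitrary base.

Let $Y=\Spec B\to\fM$ be smooth. We write $C,\hC,\cE,D^k$ for the pullbacks to $Y$ of $C,\hC,\cE,\fD^k$. Both curves are flat over $B$, so $RT_*(\cO_C\otimes_BF)=RT_*\cO_C\otimes^L_BF$ for every $B$-module $F$. The $B$-module $\bH$ has Tor dimension at most one. Thus \eqref{RT} gives an exact sequence and an isomorphism of $\cO_{\hC}$-modules
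\begin{equation}\label{delta}
\begin{gathered}
0\longrightarrow\cO_{\hC}\otimes_BF\longrightarrow T_*(\cO_C\otimes_BF)\xrightarrow{\ \delta\ }\sigma_*\Tor_1^B(\bH,F)\longrightarrow0,\\
R^1T_*(\cO_C\otimes_BF)\cong\sigma_*(\bH\otimes_BF).
\end{gathered}
\end{equation}
The isomorphism is restriction to $\cE$. Both it and $\delta$ are induced by the map $RT_*\cO_C\to\sigma_*\bH[-1]$. They are therefore natural in $F$, and commute with connecting homomorphisms up to a universal sign.

\begin{lemma}\label{derivative}
Let $S=\Spec B'\to Y$ be a morphism, and let $f:C_S\to X$ be an $S$-point of $M$ lying over it. Let $\ev:D^1_S\to X$ be evaluation at the node of the tail. There is an element
\[
w(f)\in\Gamma\big(D^1_S,\ \ev^*T_X\otimes\Tor_1^B(\bH,B')\big),
\]
compatible with base change in $S$, such that $\langle w(f),dh\rangle=\delta(f^*h)$ for local functions $h$ on $X$. The map $f$ factors through $\hC_S$ if and only if $w(f)=0$, and the factorization is then unique.
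\end{lemma}

\begin{proof}
We claim that for $F=B'$ the map $\delta$ is a derivation:
\begin{equation}\label{leibniz}
\delta(hh')=\bar h\,\delta(h')+\bar h'\,\delta(h),
\end{equation}
where the bar denotes restriction to the node. This can be checked \'etale locally on $Y$ and near one cusp. Let $t=0$ be the corresponding branch of the divisor, and trivialize $\bH$. Then $\Tor_1^B(\bH,F)=\{a\in F:ta=0\}$.

First take $F=B/t$. Choose a local section $x$ of $T_*(\cO_C/t)$ with $\delta(x)=1$. After subtracting a function on the base we have $\bar x=0$. On each closed fiber, $x$ is a function on the normalization of the cusp that vanishes at the preimage of the cusp, so $x^2$ is regular on the cuspidal curve. Hence $\delta(x^2)\in B/t$ vanishes at all closed points. As $B/t$ is reduced, $\delta(x^2)=0$.

Now take $F=B'$. An element $a\in B'$ with $ta=0$ defines a $B$-linear map $B/t\to B'$. This map sends $x$ to a section $ax$ of $T_*\cO_{C_S}$, with $\delta(ax)=a$ and $\overline{ax}=0$. By \eqref{delta}, every local section has the form $h_0+ax$ with $h_0\in\cO_{\hC_S}$. Now \eqref{leibniz} follows, because $\delta$ is $\cO_{\hC_S}$-linear and $\delta(ax\cdot a'x)=aa'\delta(x^2)=0$.

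Since $f$ is constant on the tails, it factors through $\hC_S$ as a continuous map. It therefore gives a ring homomorphism $h\mapsto f^*h$ from functions on $X$ to $T_*\cO_{C_S}$. By \eqref{leibniz}, $h\mapsto\delta(f^*h)$ is a derivation along $\ev$, and this defines $w(f)$. By \eqref{delta}, it vanishes exactly when the homomorphism lands in the subsheaf $\cO_{\hC_S}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
Locally $w(f)$ is a finite collection of elements of $B'$, compatible with base change. By Lemma \ref{derivative}, $\iota$ identifies $Z$ with their vanishing locus. So $\iota$ is a closed immersion and $Z$ is proper. By Lemma \ref{weighted}, $\tau$ is surjective. Hence $M^{\ps}$ is of finite type and universally closed.

Let $f$ be a pseudostable map. For a general $H\in|A|$, the divisor $f^{-1}(H)$ consists of $r$ distinct smooth unmarked points. Marking them gives a pseudostable curve. Automorphisms of $f$ permute these points, so they form a finite group. Thus $M^{\ps}$ is Deligne--Mumford.

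For separatedness, take two families over a discrete valuation ring and an isomorphism of their generic fibers. Choose $H$ general for both special fibers. After a finite extension of the ring, the preimages of $H$ are unions of $r$ disjoint sections, which we order compatibly. Since $\Mb^{\ps}_{g,n+r}$ is separated, the isomorphism extends to the two families of curves. It commutes with the maps to $X$, since it does so generically.

Finally, we apply Costello's pushforward formula \cite[Theorem 1.1]{HW}. It says that the base change of a proper birational morphism of Deligne--Mumford type, between stacks of the same pure dimension, pushes the virtual class of the pulled back obstruction theory to the original one. The hypotheses hold by Lemma \ref{weighted}.
\end{proof}

\section{Comparison of virtual classes}\label{sec:cycles}

To treat Hodge classes and virtual classes together, we twist as in \cite{CG}. Fix a vector bundle $V$ on $X$ and a series $\Phi(z)=1+b_1z+b_2z^2+\cdots$ in $\bQ[[z]]$. We also write $\Phi$ for the multiplicative class with value $\Phi(c_1(L))$ on a line bundle $L$. Define
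\[
[M]^{\tw}=\Phi(-R\pi_*f^*V)\cap[M]^{\vir},\qquad
[Z]^{\tw}=\Phi(-R\hat\pi_*\hat f^*V)\cap[Z]^{\vir},
\]
and define $[M^{\ps}]^{\tw}$ in the same way. Then $\tau_*[Z]^{\tw}=[M^{\ps}]^{\tw}$ by Theorem \ref{proper}. If $v_l$ are the Chern roots of $V$, put
\begin{equation}\label{P}
P(z)=\Big(\sum_{i=0}^dc_{d-i}(X)z^i\Big)\prod_l\Phi(v_l+z)\ \in A^*(X)[[z]].
\end{equation}
A family of maps that contracts a tail is constant along it, by rigidity. Therefore
\[
M_k:=M\times_{\fM}\fD^k=\Mb_{g-k,n+k}(X,\beta)\times\Mb_{1,1}^{\times k}.
\]
Let $\cG^k:M_k\to M$ be the gluing map.

\begin{theorem}\label{main}
For every $X$, $V$, $\Phi$ and every pseudostable index $(g,n,\beta)$, we have in $A_*(M)$
\[
\iota_*[Z]^{\tw}=\sum_{k=0}^g\frac1{k!}\,\cG^k_*\Big(\prod_{j=1}^k\Gamma_P(\psi_{\star_j},\psi_{\bullet_j})\cap\big([\Mb_{g-k,n+k}(X,\beta)]^{\tw}\times[\Mb_{1,1}]^{\times k}\big)\Big).
\]
In the $j$-th factor, the coefficients of $\Gamma_P$ are pulled back by $\ev_{n+j}$.
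\end{theorem}

We begin with a local model, which shows where the terms come from and is used in the proof.

\begin{example}\label{model}
Let $t$ be a coordinate on $\mathbb A^1$ and $w=(w_1,\dots,w_d)$ coordinates on $\mathbb A^d$, with $d\ge1$. Think of $t$ as smoothing the node of a tail, and of $w$ as the derivative of the map at that node. Then $M$ is modeled on $\{tw=0\}$ and $Z$ on $\{w=0\}$.

The Rees algebra of the ideal $(tw)$ is isomorphic to that of $(w)$, which is $\mathbb C[t,w,v]/(w\wedge v)$. So the normal cone of $\{tw=0\}$ is $\{tw=0,\ w\wedge v=0\}$. It has two components,
\[
\{w=0\}\qquad\text{and}\qquad\{t=0,\ w\wedge v=0\}.
\]
Both have multiplicity one, as we see by restricting to $t\ne0$ and to $w\ne0$. The first accounts for $Z$, and the second for the correction term.
\end{example}

\subsection{Euler classes of elementary modifications}

In this subsection $Y$ is any smooth quasi-projective scheme of pure dimension, and $\nu:D^1\to Y$ is the normalization of a normal crossing divisor, with normal bundle $N$. Let $\nu^k:D^k\to Y$ parametrize points together with $k$ ordered distinct branches through them. A subscript $j$ denotes pullback by the $j$-th map $D^k\to D^1$.

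Let $E$ be a vector bundle on $Y$, let $Q$ be a vector bundle of rank $d$ on $D^1$, and let $q:E\to\nu_*Q$ be a surjection. Put
\[
E'=\ker q,\qquad E_k=\ker\Big(E|_{D^k}\to\bigoplus_{j=1}^kQ_j\Big),\qquad K=Q\otimes N^\vee.
\]
Work \'etale locally near a point with branches $t_1=0,\dots,t_b=0$. Lifting $q$ to a map of free modules gives a splitting $E=F\oplus(\cO^d)^{\oplus b}$ in which $q$ reduces the $j$-th copy of $\cO^d$ modulo $t_j$. So $E'$ and $E_k$ are vector bundles, and the inclusion $\phi:E'\to E$ has the form
\begin{equation}\label{localform}
(w_0,w_1,\dots,w_b)\longmapsto(w_0,t_1w_1,\dots,t_bw_b),\qquad w_0\in F,\quad w_1,\dots,w_b\in\cO^d.
\end{equation}
A section $s$ of $E'$ induces sections of $E$ and of each $E_k$, which we also call $s$.

\begin{proposition}\label{modification}
Let $W$ be a vector bundle on $D^1$ such that $\nu_*W$ is globally generated. In the Chow group of the zero scheme of $s\in\Gamma(E)$,
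\[
\Phi(-\nu_*W)\cap e(E',s)=\sum_{k\ge0}\frac1{k!}\,\nu^k_*\Big(\prod_{j=1}^k\frac{c_d(K_j)\Phi(W_j\otimes N_j^\vee)-c_d(Q_j)\Phi(W_j)}{c_1(N_j)\,\Phi(W_j)}\cap e(E_k,s)\Big).
\]
Division by $c_1(N_j)$ is carried out formally, after expanding the numerator in powers of $c_1(N_j)$.
\end{proposition}

\begin{proof}
In the first two steps we take $W=0$. We may then assume $d\ge1$.

\smallskip\noindent\textsc{The inverse formula.}
By \eqref{localform}, the kernel of the sheaf map $\phi|_{D^1}$ is a subbundle of $E'|_{D^1}$. It equals $\Tor_1^Y(\nu_*Q,\cO_{D^1})\cong K$. On $D^k$ these subbundles are independent. Put $E'_k=E'|_{D^k}/\bigoplus_jK_j$ and $\theta=(c_d(Q)-c_d(K))/c_1(N)$. We claim that
\begin{equation}\label{inverse}
e(E,s)=\sum_{k\ge0}\frac1{k!}\,\nu^k_*\big(\theta_1\cdots\theta_k\cap e(E'_k,s)\big).
\end{equation}
Let $\xi$ be the tautological section on the total space of $E'$. The formula for $s$ follows from the formula for $\xi$ by applying the refined Gysin map $s^!$, which commutes with localized Euler classes, Chern classes and proper pushforward. So it suffices to treat $\xi$. In this case $e(E'_k,\xi)=[\mathbf K_k]$, where $\mathbf K_k$ is the total space of $\bigoplus_jK_j$ over $D^k$.

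Let $\mathbf C$ be the normal cone of the zero scheme of $\phi(\xi)$, embedded in the pullback of $E$. Write points of $E|_{\mathbf K_k}$ as $(w_1,\dots,w_k,v)$, and let $v_j\in Q_j$ be the image of $v$. Let $\mathbf C_k\subset E|_{\mathbf K_k}$ be the reduced locus where each tensor
\[
(w_j,v_j)\in Q_j\otimes(N_j^\vee\oplus\cO)
\]
has rank at most one. By \eqref{localform}, $\mathbf C$ is \'etale locally the product of a smooth scheme with $b$ copies of the cone of Example \ref{model}. Its local components are indexed by subsets of $\{1,\dots,b\}$, which record the factors in which the second component is chosen. All have multiplicity one. A subset of size $k$ has $k!$ orderings, so as cycles
\[
[\mathbf C]=\sum_k\frac1{k!}\,\nu^k_*[\mathbf C_k].
\]

To compute $[\mathbf C_k]$, pull back to the fiber product of the $\bP^1$-bundles $\bP(N_j^\vee\oplus\cO)$, with universal quotient line bundles $\mathcal L_j$. The images of the $(w_j,v_j)$ in $Q_j\otimes\mathcal L_j$ vanish on a smooth subscheme of codimension $kd$, which maps birationally onto $\mathbf C_k$. So $[\mathbf C_k]$ is the pushforward of $\prod_jc_d(Q_j\otimes\mathcal L_j)$. The class $c_1(\mathcal L_j)$ is represented by the section on which $\mathcal L_j=N_j^\vee$. Hence $c_1(\mathcal L_j)^i$ pushes forward to $(-c_1(N_j))^{i-1}$ for $i\ge1$, and $c_d(Q_j\otimes\mathcal L_j)$ pushes forward to $\theta_j$. It follows that $0_E^![\mathbf C_k]=\theta_1\cdots\theta_k\cap[\mathbf K_k]$. This proves \eqref{inverse}.

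\smallskip\noindent\textsc{Inversion.}
The map $D^{k+1}\to D^k$ is again the normalization of a normal crossing divisor. By \eqref{localform}, $E'_k$ is the kernel of the surjection from $E_k$ to the pushforward of $Q_{k+1}$. So \eqref{inverse} applies to $E_k$ on $D^k$, and gives
\[
\sum_k\frac{(-1)^k}{k!}\nu^k_*\big(\theta_1\cdots\theta_k\cap e(E_k,s)\big)
=\sum_p\Big(\sum_{k+l=p}\frac{(-1)^k}{k!\,l!}\Big)\nu^p_*\big(\theta_1\cdots\theta_p\cap e(E'_p,s)\big).
\]
Only $p=0$ survives, and it contributes $e(E',s)$. This is the proposition for $W=0$.

\smallskip\noindent\textsc{The twist.}
Choose a surjection $\cO^h\to\nu_*W$. On $Y\times(\bP^L)^m$, apply the case just proved to the surjection
\[
E\oplus\bigoplus_{a=1}^m\cO_a(1)^h\longrightarrow\nu_*\Big(Q\oplus\bigoplus_{a=1}^mW\otimes\cO_a(1)\Big)
\]
and the section $(s,0)$. Each new summand contributes a top Chern class. For large $L$ we obtain an identity of polynomials in the hyperplane classes $y_a$. Substitute nonzero rational numbers for the $y_a$, and divide by $\prod_ay_a^h$. The result is the proposition for $\Phi(z)=\prod_a(1+z/y_a)$.

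For large $m$, both sides of the proposition depend only on the coefficients $b_1,\dots,b_m$ of $\Phi$, and are polynomial in them. The elementary symmetric functions of the $1/y_a$ take a Zariski dense set of values. So the identity holds for all $\Phi$.
\end{proof}

\subsection{Global equations}

To use Proposition \ref{modification} we need equations for $M$ and $Z$. We find them after replacing $M$ by an affine scheme, in a way that loses no cycle classes.

\begin{lemma}\label{affine}
There are an affine scheme $S$ and a smooth morphism $\rho:S\to M$ such that $\rho^*$ is injective on $A_*(M)$. Moreover, $S\to\fM$ factors through a closed immersion into an affine scheme $Y$ of pure dimension that is smooth over $\fM$.
\end{lemma}

\begin{proof}
The Hilbert scheme construction presents $M$ as $[J/G]$, where a linear algebraic group $G$ acts on a quasi-projective scheme $J$ with a linearized ample bundle \cite[Appendix A]{GP}. Choose a representation of $G$ with an open subset $U$ on which $G$ acts freely, such that $U/G$ is quasi-projective and the complement of $U$ has codimension greater than $\dim M$. Then $(J\times U)/G$ is a quasi-projective scheme, and pullback to it is injective on $A_*(M)$ \cite{EG}. Every quasi-projective scheme carries a torsor under a vector bundle with affine total space \cite[Lemme 1.5]{Jou}. Pullback to such a torsor is an isomorphism on Chow groups \cite[Corollary 2.5.7]{Kre}. Let $S$ be such a torsor over $(J\times U)/G$.

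For large $l$, embed $C_S$ in $\bP^L\times S$ by $(\omega^{\log}\otimes f^*A)^{\otimes l}$. Let $H$ be the pointed Hilbert scheme of nodal curves in $\bP^L$ of this genus and degree that satisfy two open conditions: $H^1(\cO(1))=0$, and the multidegree $\frac1l\deg\cO(1)-\deg\omega^{\log}$ is a weighting that defines a point of $\fM$. Then $H$ is quasi-projective. It is smooth over $\fM$, of constant relative dimension, since $H^1$ of the restriction of $T_{\bP^L}$ vanishes. Let $H'\to H$ be a vector bundle torsor with $H'$ affine. As $S$ is affine, $S\to H$ lifts to $H'$. Choose a closed immersion $S\subset\mathbb A^a$, and take $Y=H'\times\mathbb A^a$.
\end{proof}

Write $Y=\Spec B$ and $S=\Spec B/I$. Put $S_Z=S\times_MZ$ and $S_k=S\times_MM_k=S\times_YD^k$. Apply Lemma \ref{siebert} to $M\to\fM$ to obtain $O$ and $\bar s$.

We are free to replace $Y$ by an affine \'etale neighborhood of $S$. Finite projective modules lift along henselian pairs, and a finite algebra over a henselian pair is again a henselian pair \cite[Tags 0D4A and 09XK]{Stacks}. Since $D^1\to Y$ is finite, we may therefore assume the following: $O$ extends to a vector bundle $E$ on $Y$, and $\ev^*T_X$ and $\ev^*V$ extend from $S_1$ to vector bundles on $D^1$. Let $Q$ and $W$, respectively, be the tensor products of the last two extensions with $\bH$.

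\begin{proposition}\label{equations}
After shrinking $Y$ around $S$, there are a surjection $q:E\to\nu_*Q$ and a section $s$ of $E'=\ker q$ with the following property. The zero scheme of $s$ as a section of $E$ is $S$, and its zero scheme as a section of $E'$ is $S_Z$.
\end{proposition}

\begin{proof}
Regard $\cQ=\nu_*Q$ as a $B$-module. Lemma \ref{derivative} gives an element
\[
w\in\Tor_1^B(\cQ,B/I)=\ker(\cQ\otimes_BI\to\cQ).
\]
Restriction from the curve to its tails gives a surjection
\[
\bar q:O\longrightarrow R^1\pi_*f^*T_X\longrightarrow\cQ/I\cQ.
\]
We claim that, up to a universal sign, $\bar q(\bar s)$ is the image of $w$ in $\cQ\otimes I/I^2$.

By Lemma \ref{siebert}, $\bar s$ maps to the obstruction in $H^1(C_S,f^*T_X\otimes I/I^2)$ to extending $f$ to the curve over $B/I^2$. This obstruction is the class of the torsor of local extensions of $f$. Its restriction to the tails can be computed locally on $\hC$, near one cusp. Choose \'etale coordinates $x_1,\dots,x_d$ on $X$ near the image of the tail, and use them to trivialize $T_X$. Extending $f$ is then the same as extending the functions $h_i=f^*x_i$. So the components of $\bar q(\bar s)$ are the images of the $h_i$ under the connecting map
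\[
T_*(\cO_C\otimes B/I)\longrightarrow R^1T_*(\cO_C\otimes I/I^2).
\]
By \eqref{delta}, these are, up to sign, the images of the $\delta(h_i)$ under the connecting map $\Tor_1^B(\bH,B/I)\to\bH\otimes I/I^2$. The $\delta(h_i)$ are the components of $w$, so the claim follows. We absorb the sign into $\bar q$.

Since $E$ is projective, $\bar q$ lifts to a map $q:E\to\cQ$. By Nakayama's lemma, $q$ becomes surjective after we invert an element of $1+I$. Lift $\bar s$ to $s_0\in E\otimes I=IE$. By the claim, $(q\otimes1)(s_0)-w$ lies in the image of $\cQ\otimes I^2\to\cQ\otimes I$. We can therefore correct $s_0$ by an element of $I^2E$ to obtain a lift $s$ of $\bar s$ with
\[
(q\otimes1)(s)=w\quad\text{in }\cQ\otimes I.
\]
As $w$ maps to zero in $\cQ$, we have $s\in E'$. The components of $s\in E$ generate $I/I^2$, so they generate $I$ after we invert another element of $1+I$.

The zero scheme of $s\in E'$ and the scheme $S_Z$ are both closed in $S$. Let $I'\supset I$ be an ideal. By Lemma \ref{derivative}, $\Spec B/I'$ is contained in $S_Z$ if and only if $w$ maps to zero in
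\[
\Tor_1^B(\cQ,B/I')\subset\cQ\otimes I'=I'E/I'E'.
\]
The image of $w$ is the class of $s$. So the condition is $s\in I'E'$, which says that $s$ vanishes on $\Spec B/I'$ as a section of $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{affine}, it suffices to prove the formula after applying $\rho^*$. We also write $\rho$ for its base changes to $Z$ and $M_k$. We identify the terms of Proposition \ref{modification}, applied to the data of Proposition \ref{equations}.

\smallskip\noindent\textsc{The boundary terms.}
Let $\pi_0$ be the universal curve of $\Mb_{g-k,n+k}(X,\beta)$, pulled back to $M_k$. Normalizing the $k$ nodes gives
\begin{equation}\label{Kboundary}
R\pi_*f^*V=R\pi_{0*}f^*V-\sum_{j=1}^kW_j\quad\text{in }K^0(S_k),
\end{equation}
and likewise with $T_X$ and $Q_j$ in place of $V$ and $W_j$. Apply Lemma \ref{siebert} to $M_k\to\fD^k$, with the obstruction theory $(R\pi_{0*}f^*T_X)^\vee$ and the embedding $S_k\subset D^k$. The resulting bundle has class $O-\sum_jQ_j=E_k|_{S_k}$. The zero scheme of $s\in\Gamma(E_k)$ is $S_k$. Hence
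\begin{equation}\label{Ek}
e(E_k,s)=\rho^*\big([\Mb_{g-k,n+k}(X,\beta)]^{\vir}\times[\Mb_{1,1}]^{\times k}\big).
\end{equation}

\smallskip\noindent\textsc{The pseudostable term.}
Let $S'\to S_Z$ be a projective morphism from a smooth variety. Over $S'$ we have $R\pi_*f^*V=R\hat\pi_*(\hat f^*V\otimes RT_*\cO_{C_{S'}})$. So \eqref{delta} gives
\[
R\pi_*f^*V=R\hat\pi_*\hat f^*V+\Tor_1^Y(\nu_*W,\cO_{S'})-\nu_*W\otimes\cO_{S'}
\]
in the Grothendieck group of coherent sheaves on $S'$, which is $K^0(S')$. In other words, the classes
\begin{equation}\label{KZ}
R\hat\pi_*\hat f^*V\qquad\text{and}\qquad R\pi_*f^*V+\nu_*W
\end{equation}
have the same pullback to $S'$, where $\nu_*W$ is viewed in $K^0(Y)$. By resolution of singularities, the pushforwards of the classes $[S']$ span $A_*(S_Z)$. So the two classes in \eqref{KZ} have the same Chern classes as operators on $A_*(S_Z)$. The same holds with $T_X$ and $Q$ in place of $V$ and $W$.

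Now apply Lemma \ref{siebert} to $Z\to\fM$ and $S_Z\subset Y$. The resulting bundle has the rank and the Chern classes of $E-\nu_*Q=E'$. Thus $\rho^*[Z]^{\vir}=e(E',s)$, and
\[
\rho^*[Z]^{\tw}=\Phi(-R\pi_*f^*V)\,\Phi(-\nu_*W)\cap e(E',s).
\]

\smallskip\noindent\textsc{Conclusion.}
Multiply the identity of Proposition \ref{modification} by $\Phi(-R\pi_*f^*V)$. The left side becomes $\rho^*\iota_*[Z]^{\tw}$. In the $k$-th term on the right, \eqref{Kboundary} gives
\[
\Phi(-R\pi_*f^*V)\prod_j\Phi(W_j)^{-1}=\Phi(-R\pi_{0*}f^*V),
\]
which turns the virtual class in \eqref{Ek} into the twisted one. By \eqref{c1} and \eqref{P}, the remaining factors are
\[
\frac{c_d(K_j)\Phi(W_j\otimes N_j^\vee)-c_d(Q_j)\Phi(W_j)}{c_1(N_j)}
=\frac{P(\psi_{\star_j})-P(-\psi_{\bullet_j})}{-\psi_{\star_j}-\psi_{\bullet_j}}
=\Gamma_P(\psi_{\star_j},\psi_{\bullet_j}).\qedhere
\]
\end{proof}

\section{Pseudostable Gromov--Witten invariants and Hodge integrals}\label{sec:integrals}

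For $\mathbf t_1,\dots,\mathbf t_n\in H^*(X)[[z]]$, define
\[
\langle\mathbf t_1,\dots,\mathbf t_n\rangle^{\ps}_{g,\beta}=\int_{[\Mb^{\ps}_{g,n}(X,\beta)]^{\tw}}\prod_{i=1}^n(\ev_i^*\mathbf t_i)(\psi_i),
\qquad
\mathcal F^{\ps}(\mathbf t)=\sum\frac{\hbar^{g-1}\mathsf q^\beta}{n!}\langle\mathbf t,\dots,\mathbf t\rangle^{\ps}_{g,\beta}.
\]
The sum runs over the pseudostable indices $(g,n,\beta)$. Define the stable brackets and the stable potential $\mathcal F$ in the same way, summing over the same indices.

\begin{theorem}\label{GW}
Let $P$ be as in \eqref{P}. For every pseudostable index,
\[
\langle\mathbf t_1,\dots,\mathbf t_n\rangle^{\ps}_{g,\beta}=\sum_{k=0}^g\frac1{k!}\big\langle\mathbf t_1,\dots,\mathbf t_n,\underbrace{\Theta_P,\dots,\Theta_P}_{k}\big\rangle_{g-k,\beta}.
\]
Equivalently, $\mathcal F^{\ps}(\mathbf t)=\mathcal F(\mathbf t+\hbar\,\Theta_P)$.
\end{theorem}

\begin{proof}
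The contraction $T$ is an isomorphism near the markings. So the evaluation maps and the $\psi$ classes of $M$ and $M^{\ps}$ agree on $Z$. By Theorem \ref{proper}, the left side is the integral of the same insertions over $\iota_*[Z]^{\tw}$, and we apply Theorem \ref{main}.

Since $((-y)^i-z^i)/(z+y)=-z^{i-1}+z^{i-2}y-\cdots$, the coefficient of $y$ in $\Gamma_P(z,y)$ is $\sum_{i\ge2}P_iz^{i-2}$. As $\int_{\Mb_{1,1}}\psi_1=1/24$, integrating over the $j$-th copy of $\Mb_{1,1}$ replaces $\Gamma_P(\psi_{\star_j},\psi_{\bullet_j})$ by $\Theta_P(\psi_{n+j})$. This gives the first formula. The second follows because $(g,n,\beta)$ is a pseudostable index exactly when $(g-k,n+k,\beta)$ is.
\end{proof}

\begin{theorem}\label{Hodge}
Let $g+n\ge3$, let $m\ge0$, and put $P(z)=\prod_{a=1}^m(1-u_az)$. Then
\[
\cT^*\prod_{a=1}^m\Lambda_g(u_a)=\sum_{k=0}^g\frac1{k!}\,\cG^k_*\Big(\prod_{a=1}^m\Lambda_{g-k}(u_a)\prod_{j=1}^k\Gamma_P(\psi_{\star_j},\psi_{\bullet_j})\Big),
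\]
where $\Lambda_{g-k}$ is pulled back from $\Mb_{g-k,n+k}$. For every polynomial $F$ in $\psi_1,\dots,\psi_n$,
\[
\int_{\Mb^{\ps}_{g,n}}F\prod_{a=1}^m\Lambda_g(u_a)=\sum_{k=0}^g\frac1{k!}\int_{\Mb_{g-k,n+k}}F\prod_{a=1}^m\Lambda_{g-k}(u_a)\prod_{j=1}^k\Theta_P(\psi_{n+j}).
\]
\end{theorem}

\begin{proof}
Both formulas are polynomial in the $u_a$, so we may take $u_a\in\bQ$. Let $X$ be a point, $V=\cO$ and $\Phi=P$. Then $Z=M=\Mb_{g,n}$ and $\tau=\cT$. On either moduli space $-R\pi_*\cO=\bE^\vee-\cO$, and $\Phi(\bE^\vee)=\prod_a\Lambda_g(u_a)$. The two formulas are now Theorems \ref{main} and \ref{GW}.
\end{proof}

\subsection{Applications}

When $\Theta_P$ has low degree, the extra markings can be removed by the string, divisor and dilaton equations for stable maps. These hold in the twisted theory too, because $R\pi_*f^*V$ is compatible with forgetting a marking. We use the dilaton equation in the summed form
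\begin{equation}\label{dilaton}
\sum_{l\ge0}\frac{b^l}{l!}\big\langle\mathbf t_1,\dots,\mathbf t_p,\underbrace{z,\dots,z}_{l}\big\rangle_{h,\beta}=(1-b)^{-(2h-2+p)}\langle\mathbf t_1,\dots,\mathbf t_p\rangle_{h,\beta}.
\end{equation}

We start with cubic Hodge integrals. For $n\ge1$, put $|x|=x_1+\dots+x_n$ and
\[
H_n(\hbar)=\sum_{g\ge0}\hbar^g\int_{\Mb_{g,n}}\frac{\Lambda_g(u_1)\Lambda_g(u_2)\Lambda_g(u_3)}{\prod_{i=1}^n(1-x_i\psi_i)}.
\]
The genus zero term is $|x|^{n-3}$ for $n\ge3$, and we take this as its definition for $n=1,2$.

\begin{corollary}\label{cubic}
Put $e_2=u_1u_2+u_1u_3+u_2u_3$, $e_3=u_1u_2u_3$ and $\Delta=1+\hbar e_3/24$. For $n\ge1$ and $g+n\ge3$,
\[
\int_{\Mb^{\ps}_{g,n}}\frac{\Lambda_g(u_1)\Lambda_g(u_2)\Lambda_g(u_3)}{\prod_{i=1}^n(1-x_i\psi_i)}
=[\hbar^g]\ \Delta^{2-n}\exp\Big(\frac{\hbar\,e_2|x|}{24\Delta}\Big)\,H_n\big(\hbar/\Delta^2\big).
\]
\end{corollary}

\begin{proof}
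Here $\Theta_P=(e_2-e_3z)/24$. Consider the terms of Theorem \ref{Hodge} of genus $h$ with $k$ insertions of $1$. By \eqref{dilaton}, the insertions of $z$ contribute $\Delta^{-(2h-2+n+k)}$. By the string equation, the insertions of $1$ contribute $(\hbar e_2|x|/24)^k/k!$. Now sum over $h$ and $k$.

The same rule is valid when $h=0$ and $n\le2$. Indeed, a term with $l$ insertions of $z$ has $n+k+l=n+g\ge3$ markings. Its integral is the coefficient of $y_1\cdots y_l$ in $(|x|+y_1+\dots+y_l)^{n+k+l-3}$, namely $|x|^{n+k-3}\prod_{i=0}^{l-1}(n+k-2+i)$. This is the value that the rule gives.
\end{proof}

In the next three corollaries the theory is untwisted, so $\Theta_P=\frac1{24}\sum_{i=0}^{d-2}c_{d-2-i}(X)z^i$.

\begin{corollary}\label{lowdim}
The pseudostable and stable descendant invariants of $X$ agree for all pseudostable indices if and only if $d\le1$. If $d=2$ and $\beta\ne0$, then
\[
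\sum_g\hbar^g\Big\langle\frac{\gamma_1}{1-x_1z},\dots,\frac{\gamma_n}{1-x_nz}\Big\rangle^{\ps}_{g,\beta}
=e^{\hbar|x|/24}\sum_g\hbar^g\Big\langle\frac{\gamma_1}{1-x_1z},\dots,\frac{\gamma_n}{1-x_nz}\Big\rangle_{g,\beta}.
\]
\end{corollary}

\begin{proof}
If $d\le1$, then $\Theta_P=0$. If $d\ge2$, take $g=1$, $n=d$ and $\beta=0$, and insert one point class and $d-1$ copies of $1$. The two invariants differ by $\frac1{24}\int_{\Mb_{0,d+1}}\psi_{d+1}^{d-2}=\frac1{24}$. For $d=2$ we have $\Theta_P=1/24$, and the formula follows from the string equation.
\end{proof}

\begin{corollary}\label{threefold}
Let $d=3$, $\beta\ne0$ and $\gamma_1,\dots,\gamma_n\in H^*(X)$. Put $F(\hbar)=\sum_g\hbar^g\langle\gamma_1,\dots,\gamma_n\rangle_{g,\beta}$, and let $F^{\ps}$ be its pseudostable analogue. With $\Delta=1-\hbar/24$,
\[
F^{\ps}(\hbar)=\Delta^{2-n}\exp\Big(\frac{\hbar\,c_1(X)\cdot\beta}{24\Delta}\Big)\,F\big(\hbar/\Delta^2\big).
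\]
\end{corollary}

\begin{proof}
Here $\Theta_P=(c_1(X)+z)/24$. In genus $h$ with $k$ insertions of $c_1(X)$, the insertions of $z$ contribute $\Delta^{-(2h-2+n+k)}$ by \eqref{dilaton}. The divisor equation then gives the factor $(\hbar\,c_1(X)\cdot\beta/24)^k/k!$. Sum over $h$ and $k$.
\end{proof}

For $g=1$ and $\beta\ne0$, the stack $M^{\ps}$ is Viscardi's space of $1$-stable maps, whose invariants are called cuspidal in \cite{BCM}. Write $\langle\ \rangle^{\mathrm{red}}_{1,\beta}$ for Zinger's reduced invariants \cite{Zin}.

\begin{corollary}\label{BCMcor}
Let $d=3$ and $\beta\ne0$, and let $\gamma=(\gamma_1,\dots,\gamma_n)$ with $\gamma_i\in A^*(X)$. Then
\[
\langle\gamma\rangle^{\ps}_{1,\beta}=\langle\gamma\rangle^{\mathrm{red}}_{1,\beta}+\frac n{24}\langle\gamma\rangle_{0,\beta},
\qquad
\int_{[\Mb^{\ps}_{1,0}(X,\beta)]^{\vir}}\prod_{i=1}^n\pi_*f^*\gamma_i=\langle\gamma\rangle^{\mathrm{red}}_{1,\beta}.
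\]
\end{corollary}

\begin{proof}
Zinger's comparison theorem \cite[Theorem 1.1]{Zin} states that
\[
\langle\gamma\rangle^{\mathrm{red}}_{1,\beta}=\langle\gamma\rangle_{1,\beta}+\frac{c_1(X)\cdot\beta-2}{24}\langle\gamma\rangle_{0,\beta}.
\]
The coefficient of $\hbar$ in Corollary \ref{threefold} is the same expression with $n-2$ in place of $-2$. This proves the first formula.

The operational classes $\pi_*f^*\gamma_i$ are unchanged when we contract components on which $f$ is constant. So they agree on $Z$, and they are compatible with $\cG^1$ and with forgetful maps. In particular, their product integrates to $\langle\gamma\rangle_{h,\beta}$ over $\Mb_{h,0}(X,\beta)$. By Theorems \ref{proper} and \ref{main}, the left side of the second formula is
\[
\langle\gamma\rangle_{1,\beta}+\frac1{24}\int_{[\Mb_{0,1}(X,\beta)]^{\vir}}\big(\ev_1^*c_1(X)+\psi_1\big)\prod_i\pi_*f^*\gamma_i.
\]
Forgetting the marking shows that the last integral is $(c_1(X)\cdot\beta-2)\langle\gamma\rangle_{0,\beta}$.
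\end{proof}

\begin{example}
The correction term does occur. For lines in $\bP^3$ through two points, the genus zero invariant is $1$, so the cuspidal invariant exceeds the reduced one by $1/12$. The reason is that a contracted genus one subcurve is allowed as soon as it carries a marking. Here each of the two markings gives a copy of $\Mb^{\ps}_{1,2}$ in the space of maps.
\end{example}

Finally we turn to the resolved conifold. For $\ell\ge1$, put
\[
N^{\ps}_{g,\ell}=\int_{[\Mb^{\ps}_{g,0}(\bP^1,\ell)]^{\vir}}c_{\mathrm{top}}\big(R^1\pi_*f^*\cO(-1)^{\oplus2}\big).
\]

\begin{corollary}
For every $\ell\ge1$,
\[
\sum_{g\ge0}N^{\ps}_{g,\ell}\,u^{2g-2}=\frac1\ell\left(2\sin\frac{\ell u}{2(1-u^2/24)}\right)^{-2}.
\]
\end{corollary}

\begin{proof}
Take $X=\bP^1$, $V=\cO(-1)^{\oplus2}$ and $\Phi=1+z$. The class $-R\pi_*f^*V$ is a vector bundle whose rank is the virtual dimension $2\ell+2g-2$. So $N^{\ps}_{g,\ell}$ is the twisted invariant without insertions. If $H$ is the class of a point, then
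\[
P(z)=(2H+z)(1-H+z)^2=z(1+z)^2+2H(1+z),\qquad\Theta_P(z)=\frac{2+z}{24}.
\]
Remove the insertions of $z$ by \eqref{dilaton}. The terms with an insertion of $1$ then vanish by the string equation. With $\hbar=u^2$, what remains is the stable series evaluated at $u/(1-u^2/24)$. The stable series is $\frac1\ell(2\sin(\ell u/2))^{-2}$ by \cite[Theorem 3]{FP}.
\end{proof}

For $\ell=1$ the series is $u^{-2}+\frac{17}{2880}u^2+\cdots$. The genus one term vanishes, as it must, since $\Mb^{\ps}_{1,0}(\bP^1,1)$ is empty.

\end{document}
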